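# A short proof that a threefold flip changes $K^3$ by a bounded amount

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascini and Chen proved that a flip in the minimal model program of a smooth projective threefold changes $K^3$ by an amount bounded in terms of the second Betti number. We give a direct proof with an explicit bound. It compares two inequalities between intersection numbers on one resolution of the flip.

## 1. Introduction

We work over $\mathbb C$. A *terminal flip* is a diagram $X\xrightarrow{f}W\xleftarrow{f^+}X^+$ of small birational morphisms of normal projective threefolds such that $X$ and $X^+$ are terminal, $-K_X$ is $f$-ample and $K_{X^+}$ is $f^+$-ample.

**Theorem 1.** *Let $X_0$ be a smooth projective threefold of Picard number $\rho$, and let $X_0\dashrightarrow X_1\dashrightarrow\cdots$ be a $K_{X_0}$-MMP. If $X_i\dashrightarrow X_{i+1}$ is a flip, then*
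$$0\le K_{X_{i+1}}^3-K_{X_i}^3\le 2\rho\cdot 9^{\rho}.$$
*In particular, since $\rho\le b_2(X_0)$, the difference is bounded in terms of $b_2(X_0)$ alone.*

This follows from an estimate for a single flip. Let $\Xi(X)$ be the sum of the indices of the points in Reid's basket of $X$ (see §2).

**Theorem 2.** *Let $X\dashrightarrow X^+$ be a terminal flip, and let $r$ be the Cartier index of $K_X$. Then*
$$0\le K_{X^+}^3-K_X^3\le (r-1)^2(r+1)\,\Xi(X).$$

**Previous results.** Cascini and Zhang [CZ] bounded the singularities of the $X_i$ in terms of $\rho$. Cascini and Tasin [CT] bounded the change of $K^3$ under divisorial contractions to points in terms of $b_2(X_0)$. The bound for flips, without an explicit constant, is the main theorem of Cascini and Chen [CC, Theorem 1.1].

The hypothesis that the step is a flip appears in the abstract and the proof of [CC], although their displayed statement omits it. It cannot be dropped: blowing up a smooth rational curve of degree $d$ in $\mathbb P^3$ changes $K^3$ by $8d+2$.

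The proof in [CC] is the only earlier one I know. It runs three inductions on depth through the Chen–Hacon factorisation [CH]. It also uses an analytic reduction to irreducible flipping curves, the Kollár–Mori description of general elephants, the classification of smooth curves on Du Val surfaces, Kawakita's classification of divisorial contractions, and singular Riemann–Roch.

**What is new.** Theorem 2, its proof, and the explicit bounds are new. The proof of Theorem 2 uses no induction and none of the tools just listed. Besides standard facts, it needs only the normal form of a terminal singularity. To deduce Theorem 1 we use the Cascini–Zhang bound, as [CC] does. That bound, whose published proof relies on [CH], concerns only the singularities of the $X_i$.

The idea is as follows. Let $\Delta=K_{X^+}^3-K_X^3$. On a common resolution, let $E$ be the difference of the pull-backs of the two canonical divisors, and let $F$ measure the failure of $\mathcal O_X(-K_X)$ to be invertible. Integrality on a surface transverse to the flipped curves gives $\Delta\le(r-1)EF^2$. The Hodge index theorem gives $(EF^2)^2\le(r+1)\Delta F^3$. Together these bound $\Delta$ in terms of $F^3$, which depends only on the singularities of $X$.

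The proof is in §3. Section 4, which is not needed for Theorems 1 and 2, gives the polynomial bound $32\rho^5$ and recovers the second theorem of [CC].

## 2. Quoted results

**(A) Terminal singularities** (Mori [M1], Reid [R, (6.1), (6.4)]). A terminal threefold point $P\in X$ of index $n>1$ is analytically $X^\sharp/\mu_n$, where $X^\sharp=\{\varphi(x,y,z,u)=0\}\subset\mathbb C^4$ and the action on $X^\sharp$ is free outside the origin. The order $k$ of $\varphi(0,0,0,u)$ is finite. There are two cases.

- The weights of $(x,y,z,u;\varphi)$ are $(a,-a,1,0;0)$ with $\gcd(a,n)=1$. The basket consists of $k$ points of index $n$.
- We have $n=4$ and the weights are $(a,-a,1,2;2)$ with $a=1$. The basket consists of one point of index $4$ and $(k-1)/2$ points of index $2$.

The sum $\Xi_P$ of the indices in the basket is therefore $kn$ or $k+3$ respectively, and $\Xi_P\ge n$. We put $\Xi(X)=\sum_P\Xi_P$, summed over the points of index greater than one.

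**(B) Singularities in an MMP** (Cascini–Zhang [CZ, Proposition 3.3]). If $X$ is obtained from a smooth projective threefold $X_0$ by steps of a $K_{X_0}$-MMP, then $\Xi(X)\le2\rho(X_0)$.

**(C) Kawamata–Viehweg vanishing** ([KMM, Theorem 1-2-5]). Let $f\colon X\to W$ be projective with $X$ terminal, and let $B$ be a $\mathbb Q$-Cartier Weil divisor with $B-K_X$ $f$-ample. Then $R^jf_*\mathcal O_X(B)=0$ for $j>0$.

We also use the basic properties of the Hilbert–Samuel multiplicity $e(\mathfrak c)$ of an ideal cosupported at a point of a threefold [F, §4.3]. In particular, $e(\mathfrak c)=G^3$ if $\mathfrak c$ generates $\mathcal O(-G)$ on a resolution.

## 3. The proof

### Set-up

Fix a terminal flip and compatible canonical divisors, and regard $\mathcal O_X(-K_X)$ as a fractional ideal sheaf. Choose a smooth projective common resolution $p\colon Z\to X$, $q\colon Z\to X^+$ on which this sheaf becomes invertible:
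$$\mathcal O_X(-K_X)\cdot\mathcal O_Z=\mathcal O_Z(D).$$
Thus $D$ is an integral divisor and $\mathcal O_Z(D)$ is a quotient of $p^*\mathcal O_X(-K_X)$. Put
$$L=p^*K_X,\qquad M=q^*K_{X^+},\qquad E=L-M,\qquad F=-L-D,$$
$$\Delta=M^3-L^3=K_{X^+}^3-K_X^3,\qquad I=EF^2 .$$

The morphisms $p$ and $q$ have the same exceptional divisors, and $E$ and $F$ are exceptional. By the projection formula,
$$EL^2=EM^2=FM^2=0.$$
The support of $F$ lies over the finitely many non-Gorenstein points of $X$, so $F\cdot L\equiv0$. It follows that $\Delta=-E(L^2+LM+M^2)=-ELM$. Substituting $E=L-M$ gives
$$E^2L=\Delta,\qquad E^2M=-\Delta,\qquad EFM=E^2F=0,\qquad F^2M=-I. \tag{1}$$

The supports of $E$ and $F$ have finite image in $W$. So any intersection number involving $E$ or $F$ and a divisor pulled back from $W$ is zero.

### Step 1: $\;0\le\Delta\le(r-1)I$

Choose $\ell>0$ such that $\ell K_{X^+}$ plus the pull-back of some divisor on $W$ is very ample. Let $H$ be a general member of this linear system. It avoids the finitely many singular points of $X^+$, and meets the image of each exceptional divisor in a finite set. By Bertini's theorem, $H$ and $S=q^*H$ are smooth surfaces.

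The birational morphism $\sigma\colon S\to H$ is a composite of blow-ups of points $x_j$, possibly infinitely near. Let $e_j$ be the total transforms on $S$ of their exceptional curves. They form a $\mathbb Z$-basis of the group of $\sigma$-exceptional divisors, and $e_i\cdot e_j=-\delta_{ij}$. Write
$$E|_S=\sum m_je_j,\qquad (E+F)|_S=\sum d_je_j .$$
The $d_j$ are **integers**, because $E+F=-M-D$ and $K_{X^+}$ is Cartier near $H$. By (1),
$$\sum m_j^2=\sum m_jd_j=\ell\Delta,\qquad \sum d_j^2=\ell(\Delta+I). \tag{2}$$
In particular $\Delta\ge0$.

We claim that
$$0\le m_j\le 1-\tfrac1r\qquad\text{for all }j. \tag{3}$$
Since $-K_X$ is $f$-ample, $-E\cdot\gamma=-L\cdot\gamma\ge0$ for every effective $\sigma$-exceptional divisor $\gamma$. Taking $\gamma=e_j$ gives $m_j\ge0$. If $x_j$ is infinitely near to $x_i$, taking $\gamma=e_i-e_j$ gives $m_j\le m_i$.

It therefore suffices to prove the upper bound when $x_j$ is a point of $H$ itself. In that case the strict transform $\gamma_j$ of its exceptional curve has coefficient $1$ in $e_j$ and occurs in no other $e_i$. Adjunction gives $(K_Z-M)|_S=K_{S/H}=\sum e_i$. Hence $\gamma_j$ lies on an exceptional divisor of $Z$, and
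$$(K_Z-L)|_S=\sum(1-m_i)e_i .$$
Since $X$ is terminal and $rK_X$ is Cartier, every exceptional divisor has coefficient at least $1/r$ in $K_Z-L$. Reading off the coefficient of $\gamma_j$ gives $1-m_j\ge1/r$. This proves (3).

As $d_j$ is an integer, (3) implies $m_jd_j\le(1-\frac1r)d_j^2$. Summing and using (2), we get $\Delta\le(1-\frac1r)(\Delta+I)$, that is, $\Delta\le(r-1)I$.

### Step 2: $\;I^2\le(r+1)\,\Delta\,F^3$

We first show that
$$N:=D-rL=-(r+1)L-F$$
is nef over $W$. Let $\Gamma\subset Z$ be a curve that maps to a point of $W$. If $p(\Gamma)$ is a point, then $N\cdot\Gamma=D\cdot\Gamma\ge0$, because $\mathcal O_Z(D)$ is a quotient of a sheaf pulled back from $X$.

Otherwise $\Gamma$ maps onto a flipping curve $C$, with some degree $d$. Let $\nu\colon\tilde C\to X$ be the normalisation of $C$, and let $\mathcal L$ be the line bundle $\nu^*\mathcal O_X(-K_X)/\text{torsion}$. The map $\mathcal O_X(-K_X)\to\nu_*\mathcal L$ has cokernel of finite support. The functor $R^1f_*$ is right exact on coherent sheaves, since the fibres of $f$ have dimension at most one. By (C) we have $R^1f_*\mathcal O_X(-K_X)=0$. Hence $H^1(\tilde C,\mathcal L)=0$, and so $\deg\mathcal L\ge-1$.

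On the normalisation of $\Gamma$, both $\mathcal L$ and $\mathcal O_Z(D)$ pull back to the torsion-free quotient of the pull-back of $\mathcal O_X(-K_X)$. Since $-K_X\cdot C\ge1/r$, we get
$$N\cdot\Gamma=d\,(\deg\mathcal L-rK_X\cdot C)\ge0 .$$
Thus $N$ is nef over $W$.

Next, let $G$ be a rational linear combination of $E$ and $F$. We claim that $G^2N\le0$. Let $A$ be the pull-back of an ample divisor on $W$, let $B$ be ample on $Z$, and let $\varepsilon>0$ be rational. For $t\gg0$ the divisor $N+\varepsilon B+tA$ is ample, so a positive multiple of it is represented by a smooth surface $T$. On $T$ we have $(A|_T)^2>0$ and $A|_T\cdot G|_T=0$. The Hodge index theorem gives $G^2T\le0$, so $G^2(N+\varepsilon B)\le0$. Letting $\varepsilon\to0$ proves the claim.

The form $\langle G_1,G_2\rangle=-G_1G_2N$ is therefore positive semidefinite on the span of $E$ and $F$. By (1) and $F\cdot L\equiv0$,
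$$\langle E,E\rangle=(r+1)\Delta,\qquad\langle E,F\rangle=I,\qquad\langle F,F\rangle=F^3 .$$
Step 2 is now the Cauchy–Schwarz inequality.

### Step 3: $\;F^3\le\Xi(X)$

We have $F^3=\sum_PF_P^3$, where $F_P$ is the part of $F$ over the non-Gorenstein point $P$. Fix $P$ and use the notation of (A).

The generator $\theta=\operatorname{Res}(dx\wedge dy\wedge dz\wedge du/\varphi)$ of $\omega_{X^\sharp}$ has weight $1$. So the local sections of $\mathcal O_X(-K_X)$ are the $h\theta^{-1}$ with $h\in\mathcal O_{X^\sharp}$ of weight $1$. Let $\mathfrak d\subset\mathcal O_{X^\sharp}$ be the ideal generated by these $h$. Let $\mathfrak c$ be the image of $\mathcal O_X(-K_X)^{\otimes n}$ in $\mathcal O_X(-nK_X)\cong\mathcal O_X$ near $P$. Then
$$\mathfrak c\,\mathcal O_Z=\mathcal O_Z(-nF_P),\qquad \mathfrak c\,\mathcal O_{X^\sharp}=\mathfrak d^n .$$
Since the cover has degree $n$,
$$n^3F_P^3=e(\mathfrak c)=\tfrac1n\,e(\mathfrak d^n)=n^2e(\mathfrak d).$$

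Choose $0<b<n$ with $ab\equiv1\pmod n$. Then $\mathfrak d$ contains the system of parameters $x^b,\ y^{n-b},\ z$. Hence
$$F_P^3=\frac{e(\mathfrak d)}n\le\frac1n\dim_{\mathbb C}\frac{\mathbb C\{x,y,z,u\}}{(\varphi,\,x^b,\,y^{n-b},\,z)}=\frac{b(n-b)\,k}{n}.$$
The right side is at most $kn/4$ in the first case of (A), and equals $3k/4$ in the second. In both cases it is at most $\Xi_P$.

### Conclusion

*Proof of Theorem 2.* By Steps 1–3, $\Delta\ge0$ and
$$\Delta^2\le(r-1)^2I^2\le(r-1)^2(r+1)\,\Xi(X)\,\Delta .$$
If $\Delta\neq0$, divide by $\Delta$. ∎

*Proof of Theorem 1.* Apply Theorem 2 to $X=X_i$. The index $r$ divides the product of the indices of the non-Gorenstein points, and their sum is at most $\Xi(X)$. Since $n^3\le3^n$ for every positive integer $n$,
$$(r-1)^2(r+1)\le r^3\le3^{\Xi(X)} .$$
Finally, $\Xi(X)\le2\rho$ by (B). ∎

**Sources of the techniques.** Multiplicities at infinitely near points, used in Step 1, are classical. Bounding the degree of a sheaf on a contracted curve by the vanishing of $R^1f_*$ is a device of Mori [M2, §§1–2], who applies it to $\omega_X$. The use of the Hodge index theorem in Step 2 follows the usual proof of the Khovanskii–Teissier inequalities.

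## 4. Complements

### A polynomial bound

**Corollary 3.** *Every terminal flip satisfies $K_{X^+}^3-K_X^3\le\Xi(X)^5$. So the upper bound in Theorem 1 may be replaced by $32\rho^5$.*

*Proof.* By Theorem 2 we may assume $\Xi=\Xi(X)>0$. The number $r$ entered the proof only twice.

Step 1 used that discrepancies are at least $1/r$. Every local index is at most $\Xi$, so Step 1 holds with $\Xi$ in place of $r$.

Step 2 used that $-K_X\cdot C\ge1/r$ for every irreducible flipping curve $C$. By a theorem of Mori ([M2]; see [P, Theorem 6.4]), such a curve contains at most two non-Gorenstein points. So Step 2 holds with $\Xi^2$ in place of $r$.

Therefore $\Delta\le(\Xi-1)^2(\Xi^2+1)\,\Xi\le\Xi^5$. ∎

### Flipped curves

In [CC], most of the work goes into bounding $K_{X^+}\cdot C^+$ for a flipped curve $C^+$. Here that bound is a consequence.

**Corollary 4.** *For every terminal flip, $\sum_{C^+}K_{X^+}\cdot C^+\le r^2\Delta$, where the sum is over the flipped curves.*

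*Proof.* Under a flip, discrepancies do not decrease, and they increase strictly for divisors centred in the flipped locus [KM, Lemma 3.38]. So $E\ge0$ and $q(\operatorname{Supp}E)$ contains every flipped curve.

The general surface $H$ of Step 1 meets the flipped curves in $\ell\sum K_{X^+}\cdot C^+$ distinct points. Over each of them some $m_j$ is nonzero. Since $rE|_S$ is integral, this $m_j$ is at least $1/r$. Now use $\sum m_j^2=\ell\Delta$. ∎

### Cubic forms

**Corollary 5** ([CC, Theorem 1.2]). *Let $X\dashrightarrow X^+$ be a flip in the MMP of a smooth projective threefold $X_0$. Up to equivalence, the cubic form on $H^2(X^+,\mathbb Z)$ belongs to a finite set depending only on $b_2(X_0)$, the cubic form on $H^2(X,\mathbb Z)$, and the subgroup $f^*H^2(W,\mathbb Z)$.*

*Proof.* Here "bounded" means bounded in terms of $b_2(X_0)$. Let $\Lambda,\Lambda^+,\Lambda_0$ be the groups $H^2(\,\cdot\,,\mathbb Z)/\text{torsion}$ of $X,X^+,W$. These varieties have rational singularities, so the exponential sequence gives $R^1f_*\mathbb Z=R^1f^+_*\mathbb Z=0$. By the Leray spectral sequence, $\Lambda_0$ is the subgroup of $\Lambda$, and also of $\Lambda^+$, of classes with degree zero on all contracted curves.

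The degree of $\alpha\in\Lambda$ on a curve depends only on the numerical class of the curve. Indeed, rational homological equivalence and numerical equivalence agree for curves on $Z$, so some $\mathbb Q$-divisor $B$ has the same degrees as $p^*\alpha$. Since $X$ is $\mathbb Q$-factorial, the negativity lemma gives $B=p^*p_*B$. The same argument applies to $X^+$.

Both contractions are extremal, so $\Lambda_0$ is the kernel of the degree on a single flipping curve $C$, and likewise on a single flipped curve $C^+$. By the cone theorem we may take $-K_X\cdot C\le6$.

Let $t$ be the product of the Cartier indices of $K_X$ and $K_{X^+}$. It is bounded by (B). The lattice $\Lambda_0\oplus\mathbb Z\,tK_X$ has index $j\le6t$ in $\Lambda$. The lattice $\Lambda_0\oplus\mathbb Z\,tK_{X^+}$ has index at most $tK_{X^+}\cdot C^+$ in $\Lambda^+$, which is bounded by Corollary 4 and Theorem 1. Identify these two sublattices. Then $c\Lambda\subset\Lambda^+\subset c^{-1}\Lambda$ for a bounded positive integer $c$, which leaves finitely many possibilities for $\Lambda^+\subset\Lambda\otimes\mathbb Q$.

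Let $\lambda$ be the linear form on $\Lambda\otimes\mathbb Q$ that vanishes on $\Lambda_0$ and has $\lambda(K_X)=1$. Its value on a generator of $\Lambda/\Lambda_0$ is $\pm t/j$, so there are finitely many possibilities for $\lambda$. Classes from $\Lambda_0$ have zero product with $E$, so the cubic form of $X^+$ is the cubic form of $X$ plus $\Delta\lambda^3$. Finally, $\Delta$ is bounded and lies in $t^{-3}\mathbb Z$, so it takes finitely many values. ∎
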